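\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\hp}{\widehat{p}}
\newcommand{\hth}{\widehat{\theta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Covariate-adaptive randomization inference without a pilot sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Covariate-adaptive randomization inference permutes treatment within matched sets using probabilities computed from an estimated propensity score. Pimentel and Huang proved that it controls Type I error when a logistic score is fitted on an external sample much larger than the study, and asked whether the study's own data could be used instead. We answer this question for pilot samples of every size, including zero. With $d$ covariates and any test statistic, the p-value becomes asymptotically valid when multiplied by $\sqrt{2\pi(d+4)}\,2^{d/2}$. Given the limiting share of the propensity score information that lies within matched sets, we find the best multiplier up to a universal constant. No correction is needed for any statistic exactly when this share is zero. The statistics in common use behave much better. Under central limit and stability conditions, every convex function of sum statistics needs no correction at levels below one half, and $d$ may grow at any rate slower than the square root of the sample size. When the score is fitted within matched sets, a sum statistic with arbitrary outcomes needs at most a factor of two. Neither this rate nor this factor can be improved. \textbf{Keywords:} causal inference, matching, permutation test, plug-in p-value, propensity score.
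\end{abstract}

\section{Introduction}

\subsection{Re-examining the need for a pilot sample}

Units in the same matched set seldom have the same propensity score. The remaining differences need not vanish in large samples \citep{savje2022}, and they can invalidate a test that permutes treatment labels uniformly \citep{guo2023}. \citet{pimentel2024} proposed a simple repair, covariate-adaptive randomization inference, in which the treated label is redrawn within each set with probability proportional to the estimated propensity odds.

Their main guarantee (Theorem 2 of their paper) concerns a logistic propensity score with compactly supported covariates. If the score is fitted by maximum likelihood on an external pilot sample, and the ratio of the matched sample size to the pilot size tends to zero, then the test has asymptotic level $\alpha$. Nothing is assumed about the outcomes or the test statistic. However, few studies have such a pilot sample, and analysts normally fit the score to the data they are about to analyze. The total variation argument behind the theorem then leaves an additive error that in general vanishes neither as the sample grows nor as $\alpha$ decreases. Pimentel and Huang asked whether same-sample estimation can be justified, and suggested that the significance threshold might have to be lowered.

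We determine when the threshold must be lowered and by how much, leaving the test itself unchanged. For arbitrary statistics the answer depends on one matrix, the share of the information about the propensity score that lies within matched sets. A very large pilot sample is one way to make this share zero, and we describe the worst-case error over its whole range. For the statistics that are actually used, the threshold need not be lowered at all.

Section \ref{sec:setup} sets out the framework. Section \ref{sec:all} gives matching upper and lower bounds for arbitrary statistics, and an extension to matching algorithms that depend on treatment in any way. Section \ref{sec:standard} treats sum statistics and convex functions of them. Section \ref{sec:discussion} relates the results to earlier work and lists what remains open. Proofs are in the appendix.

\section{Formal framework and problem setup}
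\label{sec:setup}

\subsection{Covariate-adaptive inference in matched designs}

We observe covariates $X_i\in\R^d$ and treatments $Z_i\in\{0,1\}$ for $N$ units. This count includes the $n$ matched units, the unmatched units and any pilot sample. We condition on the covariates and potential outcomes throughout. We assume that there is no unobserved confounding and that the propensity score is logistic, so the $Z_i$ are independent with
\[
P(Z_i=1)=\lambda_i=\{1+\exp(-\beta^TX_i)\}^{-1}.
\]
We also assume the sharp null hypothesis of no effect, under which the observed outcomes are constants. A constant additive effect is tested by first subtracting it from the treated outcomes, so each bound on Type I error is also a bound on the noncoverage of a confidence set.

A matching algorithm forms $K$ disjoint sets, each with one treated unit and at least one control. We write $ki$ for the $i$th unit of set $k$. Let $\cF$ record the membership of the sets and the treatments of all unmatched units. Except in Section \ref{subsec:zdep}, we follow \citet{pimentel2024} in assuming that there is no $Z$-dependence: moving treated labels within matched sets would not have changed the match. This holds, for example, if blocks are formed from the covariates and those with exactly one treated unit are retained. The law of $\bZ$ given $\cF$ is then $F_\beta$, where
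\[
F_b(\bz)=\prod_{k}\prod_{i}p_{ki}(b)^{z_{ki}},\qquad p_{ki}(b)=\frac{\exp(b^TX_{ki})}{\sum_j\exp(b^TX_{kj})},
\]
for assignments $\bz$ compatible with $\cF$. A test statistic is any real function $T(\bz)$, which may also depend on the outcomes, the covariates and $\cF$. Given an estimate $\hb$, the covariate-adaptive p-value is
\begin{equation}
\hp=F_{\hb}\{\bz:T(\bz)\ge T(\bZ)\}.
\label{eq:p}
\end{equation}

\subsection{Estimating the propensity score in the study itself}

We consider two estimates. The \emph{full-sample fit} is ordinary logistic maximum likelihood on all $N$ units, as in current practice. The \emph{within-set fit} maximizes $F_b(\bZ)$, which is conditional logistic regression. For the within-set fit we treat $\cF$ as fixed, so that $P=F_\beta$. We also discard the unmatched units, center the covariates within each set, and drop directions in which they vary within no set. None of these steps changes the family $F_b$. If an estimate does not exist we put $\hp=1$.

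For either fit let $\mathcal I=\Var(\sum_iZ_iX_i)$ be the information matrix, assumed nonsingular, and define
\[
x_i=\mathcal I^{-1/2}X_i,\qquad S=\sum_i(Z_i-EZ_i)x_i,\qquad \delta^2=\sum_i|x_i|^4 .
\]
The standardized score $S$ has mean zero and identity covariance. Limits are taken along a sequence of studies with $N\to\infty$, and our standing assumption is
\begin{equation}
\delta\longrightarrow0.
\label{eq:delta}
\end{equation}
Consider the full-sample fit with fixed $d$ and $\beta$ and independent, identically distributed covariates. Then \eqref{eq:delta} holds almost surely if $E(XX^T)$ is finite and nonsingular, since $\max_i|X_i|^2/N\to0$. Compact support is not needed. If $d$ grows and all the $|x_i|^2$ are of order $d/N$, then \eqref{eq:delta} says that $d=o(\sqrt N)$.

The quantity that replaces the ratio of sample sizes is
\[
J_N=\Var(S\mid\cF),
\]
the share of the information that lies within matched sets. For the within-set fit $J_N=I$. For the full-sample fit with bounded covariates and $\mathcal I$ of order $N$, we have $\tr J_N=O(n/N)$, so the regime of \citet{pimentel2024} corresponds to $J_N\to0$. For fixed $d$ we call the design \emph{stable} if $J_N$ converges in probability to a constant matrix $J$. We then write $\rho_1,\ldots,\rho_r$ for the nonzero eigenvalues of $J$. They lie in $(0,1]$, as shown in Section \ref{app:prelim}.

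Every such list of eigenvalues occurs for the full-sample fit. Take $\beta=0$ and, for each coordinate vector $e_j$, take $m$ blocks of two units with covariates $\pm e_j$ and $m_j$ pilot units with covariate $e_j$. Retaining the blocks with one treated unit gives $\rho_j=\lim 2m/(2m+m_j)$.

\section{Type I error for arbitrary test statistics}
\label{sec:all}

In this section $d$ is fixed. We study the worst-case Type I error
\[
A_N(\alpha)=\sup_TP(\hp\le\alpha),\qquad 0<\alpha<1.
\]
Theorems \ref{thm:main} and \ref{thm:level} apply to both fits.

\subsection{The correction that gives a valid p-value}

\begin{theorem}
\label{thm:main}
(a) For every $\alpha$, whether or not the design is stable,
\[
\limsup_{N\to\infty}A_N(\alpha)\le\sqrt{2\pi(d+4)}\;2^{d/2}\,\alpha .
\]
(b) Suppose the design is stable with $r\ge1$, and let
\[
D=\prod_{j=1}^r\left(\frac{4}{2+\rho_j}\right)^{1/2}.
\]
There is a universal constant $c>0$ such that
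\[
c\sqrt r\,D\,\alpha\;\le\;\liminf_{N\to\infty}A_N(\alpha)\;\le\;\limsup_{N\to\infty}A_N(\alpha)\;\le\;\sqrt{2\pi(r+4)}\,D\,\alpha .
\]
The upper bound holds for every $\alpha$, and the lower bound for all $\alpha$ below a positive threshold depending on $J$.
\end{theorem}

Thus an analyst who divides the threshold by a known constant obtains the conclusion of Pimentel and Huang's theorem, for every statistic and all outcomes, with no pilot sample. Part (b) identifies, for each stable design and up to a universal factor, the smallest constant that works at all levels. Its order ranges from $\sqrt r\,(4/3)^{r/2}$, when every $\rho_j$ equals one, to $\sqrt r\,2^{r/2}$, when they are close to zero. In particular the order of the bound in part (a) cannot be improved.

The proof does not compare $F_{\hb}$ with $F_\beta$ in total variation. It uses the fact that each rejected assignment gives small fitted probability to all rejected assignments ranked above it. These constraints bound a positive definite quadratic form in the true probabilities of the rejected assignments, and this in turn bounds their sum. Details are in Section \ref{app:main}.

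\subsection{The correction needed at a fixed level}

The lower bound in Theorem \ref{thm:main} may be reached only at very small $\alpha$. At a conventional level the relevant quantity is the trace of $J$ rather than its rank. Define $u_j\in(0,1)$ by $u_j/(1-u_j^2)=\rho_j$, and let
\[
\kappa=\tr J,\qquad \Delta=\sum_{j=1}^r\left\{\frac{\rho_j}{2}-\rho_ju_j-\frac12\log(1-u_j^2)\right\}.
\]
As a function of $\rho_j$, the summand is concave with derivative $1/2-u_j$. It equals $0$ at $0$ and exceeds $0.12$ at $1$. Hence $0.12\,\kappa\le\Delta\le\kappa/2$.

\begin{theorem}
\label{thm:level}
Suppose the design is stable, and fix $\alpha\in(0,1)$.

(a) If $J=0$ then $\limsup A_N(\alpha)\le\alpha$. If $J\ne0$ then $\liminf A_N(\alpha)>\alpha$.

(b) If $J\neq0$, then for every $t\ge2$,
\[
\left(1-\frac2{t^2}\right)\min\left\{1,\alpha e^{\Delta-2t\sqrt\kappa}\right\}\le\liminf_{N\to\infty} A_N(\alpha)\le\limsup_{N\to\infty} A_N(\alpha)\le2\alpha e^{\Delta+2t\sqrt\kappa}+\frac2{t^2}.
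\]
\end{theorem}

Part (a) replaces the sufficient condition $n/N\to0$ with a necessary and sufficient one. For the full-sample fit, $J=0$ can hold with no pilot sample, for instance when covariate differences within sets shrink to zero. Part (b) says that the largest nominal level guaranteeing a true error of 5\% for all statistics is $\exp\{-\Delta+O(1+\sqrt\kappa)\}$. The leading term is exact as $\kappa$ grows, and the number of covariates does not otherwise enter.

\subsection{Dependence between the treatment vector and the match}
\label{subsec:zdep}

Under $Z$-dependence, $F_\beta$ is no longer the conditional law of treatment, and the covariate-adaptive test can fail even when $\beta$ is known. \citet{pimentelyu2024} address this by restricting $F_b$ to the assignments that would have produced the observed match. The restricted distribution is the exact law of $\bZ$ given $\cF$ under parameter $b$. It too can be used without a pilot sample.

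\begin{theorem}
\label{thm:zdep}
Let the match be any function of the covariates and treatments. Compute \eqref{eq:p} from the exact conditional law of $\bZ$ given $\cF$, evaluated at the full-sample fit. For a universal constant $C$ and every $\alpha$,
\[
\limsup_{N\to\infty}A_N(\alpha)\le C\,d^{3/2}\,2^{d/2}\,\alpha .
\]
\end{theorem}

The algorithm may itself use $\hb$, provided the conditioning takes this into account. By Theorem \ref{thm:main}(b), the bound is within a factor of order $d$ of the best possible.

\section{Type I error for standard test statistics}
\label{sec:standard}

The statistics that attain the lower bounds above are built to exploit the estimation error. We now turn to those used in practice, and allow $d$ to grow subject to \eqref{eq:delta}.

\subsection{Convex functions of sum statistics}

Give unit $ki$ a score $f_{ki}$, determined by the outcomes, the covariates and $\cF$. Scores take values in a fixed separable Hilbert space, such as $\R$ or $\R^m$. Let
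\[
\eta_k=\sum_i\{Z_{ki}-p_{ki}(\beta)\}f_{ki},\qquad V=\sum_k\eta_k,\qquad \widehat V(\bz)=\sum_{k}\sum_i\{z_{ki}-p_{ki}(\hb)\}f_{ki}.
\]
We consider $T(\bz)=g\{\widehat V(\bz)\}$, with $\hb$ held at its observed value in \eqref{eq:p}. The choice $g(v)=v$ gives the difference in means and the signed rank statistics. Other convex choices give two-sided tests, maxima over several outcomes or subgroups, quadratic forms, and the Cram\'er--von Mises and kernel two-sample statistics. We use two conditions.
\begin{enumerate}
\item[(C1)] In probability, $\Var(V\mid\cF)$ converges in trace norm to a constant $\Sigma$, and $\sum_kE\{|\eta_k|^2\,1(|\eta_k|>\epsilon)\mid\cF\}\to0$ for every $\epsilon>0$.
\item[(C2)] For $\Gamma_N=\Cov(V,S\mid\cF)$ there are nonrandom $\overline\Gamma_N$ with $\sqrt d\,\|\Gamma_N-\overline\Gamma_N\|_{\mathrm{op}}\to0$ in probability.
\end{enumerate}
Condition (C1) is the usual requirement for a normal approximation when the propensity score is known. Condition (C2) holds automatically for the within-set fit. For the full-sample fit it holds if $d$ is fixed and $\Gamma_N$ has a constant limit. It also holds if sets and scores are determined separately within fixed blocks of bounded size and $\max|f_{ki}|=O(N^{-1/2})$. In that case $\Gamma_N$ is a sum of independent terms with total variance $O(\sum_i|x_i|^2/N)$, and $d\le\sum_i|x_i|^2\le\delta\sqrt N$.

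\begin{theorem}
\label{thm:convex}
Assume (C1) and (C2), and let $\alpha<1/2$. Let $g$ be continuous with convex sublevel sets. Suppose that for $G\sim N(0,\Sigma)$ the law of $g(G)$ has no atom at its $1-\alpha$ quantile. Then for either fit,
\[
\limsup_{N\to\infty}P(\hp\le\alpha)\le\alpha .
\]
Condition \eqref{eq:delta} is sharp. For every $\delta_0>0$ there are paired designs with $\delta\to\delta_0$, with $d$ of order $\sqrt K$, and with bounded outcomes satisfying (C1) and (C2), in which the difference in means with the within-set fit has limiting Type I error above $\alpha$. This limit tends to one as $\delta_0\to\infty$.
\end{theorem}

For these statistics, then, the original test is valid at its nominal level with no pilot sample, no outcome model and no requirement that matches be close. The proof is unchanged if $g$ is replaced by an estimate converging to it in probability, uniformly on bounded sets, so studentized statistics are covered too.

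\subsection{Sum statistics with arbitrary outcomes}

Condition (C1) fails when a few outcomes dominate the statistic. The cost of dropping it is exactly a factor of two.

\begin{theorem}
\label{thm:two}
Use the within-set fit, and suppose that the $p_{ki}(\beta)$ are bounded away from zero. For $T(\bz)=\sum_k\sum_iz_{ki}f_{ki}$ with arbitrary real scores,
\[
\limsup_{N\to\infty}P(\hp\le\alpha)\le2\alpha .
\]
For every $\alpha<1/2$ the factor $2$ is the best possible, even for the difference in means with $d=1$.
\end{theorem}

\section{Discussion}
\label{sec:discussion}

A pilot sample is not needed for covariate-adaptive inference under a logistic model. The correction that replaces it is a factor of one for regular convex statistics, two for arbitrary sum statistics under the within-set fit, and of order $\sqrt r\,D$ for arbitrary statistics.

The closest earlier results are Theorems 1 and 2 of \citet{pimentel2024}, which adapt the total variation bound of \citet{berrett2020}. The first half of Theorem \ref{thm:level}(a) also follows from their argument. \citet{robins2000} showed that plug-in p-values are conservative for an asymptotically normal scalar statistic in a model of fixed dimension. Theorem \ref{thm:convex} builds on this variance reduction and extends it to resampling within matched sets, to convex statistics and to growing dimension. The rate $d=o(\sqrt N)$ is familiar from likelihood theory for exponential families \citep{portnoy1988}. \citet{niu2024} study a conditional randomization test with a linear statistic and a same-sample fit. They allow flexible fits but require a good estimate of the outcome regression. \citet{jin2026} studies when the uniform test is valid after inexact matching in a superpopulation.

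Other work handles an unknown assignment model by changing the test. \citet{rosenbaum1984} conditions on a sufficient statistic, and \citet{barber2022} condition on an approximately sufficient one. \citet{heng2026} take the union of confidence sets over many regenerated propensity scores. Our results concern the single fitted distribution that analysts already use. With the within-set fit this is a parametric bootstrap. With the full-sample fit it is not, because the estimate uses variation in treatment that the resampling holds fixed, and this is why $D$ depends on $J$.

Several questions remain. First, we have not found the universal constant in Theorem \ref{thm:main}(b), and a gap of order $d$ is left in Theorem \ref{thm:zdep}. Secondly, the results of Section \ref{sec:all} are limits at fixed $d$, and all our results assume a correct logistic model. Thirdly, unobserved confounding can make $\hb$ inconsistent, so sensitivity analysis with a same-sample fit needs a separate argument.

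\appendix
\section{Appendix}

\subsection{Preliminary expansions}
\label{app:prelim}

Write $\theta=\mathcal I^{1/2}(b-\beta)$, and let $\hth$ correspond to $\hb$. Changing $\beta$ to $b$ tilts both $P$ and $F_\beta$ by $e^{\theta\cdot S}$. Each of these laws is a product over strata. The strata are matched sets for $F_\beta$ and single units for the full-sample $P$. A stratum selects the vector $x_i$ of its treated unit, or zero if it has none. Let $\xi_k$ be the vector selected by stratum $k$ minus its mean. With $\|\theta\|_4^4=\sum_i(\theta\cdot x_i)^4$, we have
\[
\|\theta\|_4\le\sqrt\delta\,|\theta|,\qquad|\theta\cdot\xi_k|\le2\|\theta\|_4,\qquad\sum_kE(\theta\cdot\xi_k)^4\le16\|\theta\|_4^4 .
\]

\begin{lemma}
\label{lem:expand}
Parts (i) and (ii) hold for either product law whenever $\|\theta\|_4\le1/2$.
\begin{enumerate}
\item[(i)] Tilting by $\theta$ changes each probability within a stratum, and the variance of each real function of a stratum, by a factor between $e^{-2\|\theta\|_4}$ and $e^{2\|\theta\|_4}$.
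\item[(ii)] If $h_k$ is a centered function of stratum $k$, with values in a Hilbert space, then
\[
\Big|\sum_kE_\theta h_k-\sum_kE\{h_k\,(\theta\cdot\xi_k)\}\Big|\le16\|\theta\|_4^2\Big(\sum_kE|h_k|^2\Big)^{1/2}.
\]
\item[(iii)] If $\|S\|_4\le1/4$ and $\delta\le1/256$, then $\hth$ exists, $|\hth-S|\le64\|S\|_4^2$ and $\|\hth\|_4\le2\|S\|_4$. Moreover $\|S\|_4=O_p(\sqrt\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $|\theta\cdot x_i|\le\|\theta\|_4$ and $\Var h=\min_cE(h-c)^2$. For (ii), put $a=\theta\cdot\xi_k$. Then $|a|\le1$ and $1\le Ee^a\le1+Ea^2$, so $|e^a/Ee^a-1-a|\le a^2+3Ea^2$. The right side has $L^2$ norm at most $4(Ea^4)^{1/2}$. Apply the Cauchy--Schwarz inequality within and then across strata.

For (iii), apply (ii) to $h_k=e\cdot\xi_k$ for unit vectors $e$. The likelihood equation becomes $S=\theta+R(\theta)$, with $R$ continuous and $|R(\theta)|\le16\|\theta\|_4^2$. On the ball $|\theta-S|\le64\|S\|_4^2$ we have $\|\theta\|_4\le\|S\|_4+64\sqrt\delta\|S\|_4^2\le2\|S\|_4$. So $\theta\mapsto S-R(\theta)$ maps this ball into itself. Brouwer's theorem gives a solution, which is the unique maximizer by strict concavity. Finally $E(S\cdot x)^4\le(3+16\delta^2)|x|^4$ for every $x$, so $E\|S\|_4^4=O(\delta^2)$.
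\end{proof}

For the rest of this subsection $d$ is fixed. Let $B_N=E(S\mid\cF)$. The pair $(B_N,J_N)$ is tight, since $E(|B_N|^2+\tr J_N)=d$. As $|\xi_k|\le2\sqrt\delta$, the central limit theorem applies to $S$ both unconditionally and given $\cF$. Every subsequence therefore has a further subsequence along which $(B_N,J_N,S)$ converges in law to a triple, denoted $(B,J,S)$, with
\begin{equation}
S\sim N(0,I),\qquad S\mid B,J\sim N(B,J).
\label{eq:limit}
\end{equation}
Put $\omega(s)=s\cdot B+s^TJs/2$, and define $\omega_N$ in the same way from $(B_N,J_N)$. By \eqref{eq:limit}, $Ee^{\omega(s)-|s|^2/2}=1$ for all $s$. Fatou's lemma along rays shows that $J\preceq I$ almost surely. If $J$ is constant, the same identity gives $B\sim N(0,I-J)$.

Lemma \ref{lem:expand}(i), applied to the second derivative of the cumulant generating function, gives $\log E(e^{\theta\cdot S}\mid\cF)=\omega_N(\theta)+o_p(1)$ uniformly over bounded $\theta$. It also shows that each exponential moment of $S$ is bounded. Fix $R$ and call $\bz$ \emph{regular} if $|S(\bz)|\le R$. For regular $\bz$ and large $N$, Lemma \ref{lem:expand}(iii) gives $|\hth(\bz)-S(\bz)|\le64\delta R^2$. Hence, uniformly over regular $\bz,\bz'$ compatible with $\cF$,
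\begin{equation}
\frac{F_{\hb(\bz)}(\bz')}{F_\beta(\bz')}=\exp\{S(\bz)\cdot S(\bz')-\omega_N(S(\bz))+o_p(1)\}.
\label{eq:kernel}
\end{equation}

For a stable design, choose coordinates in which $J=\mathrm{diag}(\rho_1,\ldots,\rho_r,0,\ldots,0)$. The last $d-r$ coordinates of $S-B_N$ tend to zero in probability. We add to the definition of regularity that their norm is at most $\epsilon_N$, where $\epsilon_N\to0$ slowly. The exponent in \eqref{eq:kernel} has the form $s\cdot(s'-B_N)-s^TJ_Ns/2$. So \eqref{eq:kernel} remains true with $J_N$ replaced by $J$ and all vectors truncated to their first $r$ coordinates. We make this reduction whenever the design is stable. In all cases $\bZ$ is irregular with probability at most $d/R^2+o(1)$. It therefore suffices for upper bounds to bound the probability of a regular rejection and then let $R\to\infty$.

Given $\cF$, list the regular assignments that lead to rejection as $\bz_1,\bz_2,\ldots$, in nonincreasing order of $T$. Put $\pi_i=F_\beta(\bz_i)$ and $s_i=S(\bz_i)$. The p-value at $\bz_i$ counts every $\bz_l$ with $l\le i$. By \eqref{eq:kernel},
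\begin{equation}
\sum_{l\le i}\pi_l\,e^{s_i\cdot s_l-\omega_N(s_i)}\le\alpha e^{o_p(1)}\quad\text{for all }i,
\label{eq:list}
\end{equation}
where the error does not depend on $i$ or $T$. The same inequalities hold for any sublist.

For lower bounds we use the following lemma.

\begin{lemma}
\label{lem:transfer}
Suppose the design is stable with $r\ge1$. Let $U$ be uniform on $(0,1)$ and independent of the limit $(B,S)$. Given $B$, let $(S',U')$ be an independent copy of $(S,U)$. Let $\varphi$ be a real function that is almost surely continuous at $(B,S,U)$, and put
\[
p_\infty=E\left[e^{S\cdot S'-\omega(S)}\,1\{\varphi(B,S',U')\ge\varphi(B,S,U)\}\;\middle|\;B,S,U\right].
\]
Then $\liminf A_N(\alpha)\ge P(p_\infty<\alpha)$.
\end{lemma}

\begin{proof}
Let $U_N$ be the fractional part of $L_N$ times the first coordinate of $S-B_N$. If $L_N\to\infty$ slowly enough, the law of $(S-B_N,U_N)$ given $\cF$ converges in probability to the product of $N(0,J)$ and the uniform law. Use the statistic $T=\varphi(B_N,S,U_N)$. By \eqref{eq:kernel}, applied for every $R$, the observed $(B_N,S,U_N)$ and its resampling law under $F_{\hb}$ converge jointly in distribution. The limits are $(B,S,U)$ and the conditional law of $(B,S',U')$ tilted by $e^{S\cdot S'-\omega(S)}$. No mass escapes, because this tilted law is a probability measure. On a Skorokhod representation, the portmanteau theorem gives $\limsup\hp\le p_\infty$ almost surely. Fatou's lemma completes the proof.
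\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{app:main}

For a vector $B\in\R^r$ and a matrix $0\preceq J\prec\sqrt2\,I$, define
\[
Q(y)=\det(I-yJ^2)^{-1/2}\exp\left\{y\,B^T(I+J/2)(I-yJ^2)^{-1}B\right\},\qquad0\le y\le1/2 .
\]
The next lemma passes from ordered constraints to a symmetric energy at the cost of a factor of two, a step familiar from capacity estimates for Markov chains \citep{benjamini1995}.

\begin{lemma}
\label{lem:pack}
Suppose finitely many points $s_i\in\R^r$ and weights $\nu_i\ge0$ satisfy $\sum_{l\le i}\nu_le^{s_i\cdot s_l-\omega(s_i)}\le1$ for all $i$. Then
\[
W:=\sum_i\nu_i\le\overline W(B,J):=2\pi\left\{\int_{-1}^1\frac{d\tau}{(1+\tau^2)\,Q((1+\tau^2)/4)}\right\}^{-1}.
\]
\end{lemma}

\begin{proof}
Write $\omega_i=\omega(s_i)$. Multiplying the $i$th constraint by $\nu_i$ and summing gives
\[
\sum_{i,l}\nu_i\nu_l\,e^{s_i\cdot s_l-\max(\omega_i,\omega_l)}\le2W .
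\]
Let $\zeta=(1+\mathrm i\tau)/2$ and $c_i=\nu_ie^{-\zeta\omega_i}$. The characteristic function of the Cauchy distribution turns this inequality into
\begin{equation}
\int_{-\infty}^{\infty}\sum_{i,l}c_i\overline c_l\,e^{s_i\cdot s_l}\,\frac{d\tau}{\pi(1+\tau^2)}\le2W.
\label{eq:energy}
\end{equation}
The Hilbert space of entire functions on $\mathbb C^r$ with $\|f\|^2=\pi^{-r}\int|f(w)|^2e^{-|w|^2}dw$ has reproducing kernel $e^{w\cdot\overline w'}$ \citep{bargmann1961}. So the double sum in \eqref{eq:energy} is nonnegative, and
\[
\Big|\sum_ic_if(s_i)\Big|^2\le\|f\|^2\sum_{i,l}c_i\overline c_l\,e^{s_i\cdot s_l}.
\]
Take $f=e^{\zeta\omega}$ with $|\tau|\le1$, so that the left side is $W^2$. In one variable, a Gaussian integral gives
\[
\|e^{aw+hw^2/2}\|^2=(1-|h|^2)^{-1/2}\exp\left\{\frac{|a|^2+\mathrm{Re}(\overline ha^2)}{1-|h|^2}\right\},\qquad|h|<1.
\]
Apply this in each eigendirection of $J$ with $a=\zeta B_j$ and $h=\zeta\rho_j$. Since $\mathrm{Re}\,\zeta=1/2$, we obtain $\|f\|^2=Q(|\zeta|^2)$. The double sum in \eqref{eq:energy} is thus at least $W^2/Q((1+\tau^2)/4)$ for $|\tau|\le1$, which proves the lemma.
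\end{proof}

\begin{proof}[Proof of the upper bounds]
For part (a), put $r=d$ and $D=2^{d/2}$, and work along a subsequence satisfying \eqref{eq:limit}, where $J$ may be random. In both parts, \eqref{eq:list} and Lemma \ref{lem:pack} bound the conditional probability of a regular rejection by $\min\{1,\alpha e^{o_p(1)}\overline W(B_N,J_N)\}$, with probability tending to one. As $\overline W$ is continuous, $\limsup A_N(\alpha)\le\alpha E\overline W(B,J)$.

For $1/4\le y<1/2$ and $0\le\rho\le1$ we have $(1+\rho/2)(1-2y\rho)\le1-y\rho^2$. Using this in both factors of $Q$ gives
\begin{align*}
Q(y)&\le\det(I+J/2)^{-1/2}\det(I-2yJ)^{-1/2}\exp\{yB^T(I-2yJ)^{-1}B\}\\
&=\det(I+J/2)^{-1/2}\,E\big(e^{y|S|^2}\mid B,J\big).
\end{align*}
Since $Ee^{y|S|^2}=(1-2y)^{-r/2}$, it follows in both parts that
\[
EQ((1+\tau^2)/4)\le q(\tau):=D(1-\tau^2)^{-r/2}.
\]
Let $d\mu=d\tau/(1+\tau^2)$ on $(-1,1)$. By Cauchy--Schwarz, $(\int q^{-1}d\mu)^2\le\int Q^{-1}d\mu\int Qq^{-2}d\mu$. Dividing by $\int Q^{-1}d\mu$ and taking expectations yields $E\overline W\le2\pi/\int q^{-1}d\mu$. Finally,
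\[
D\int q^{-1}d\mu\ge\int_{-1}^1(1-\tau^2)^{r/2+1}d\tau=\frac{\sqrt\pi\,\Gamma(r/2+2)}{\Gamma(r/2+5/2)}\ge\sqrt{\frac{2\pi}{r+4}},
\]
because $\Gamma(a+1/2)\le\sqrt a\,\Gamma(a)$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Now let $\zeta$ be real and uniform on $|\zeta-1/2|\le1/(4\sqrt r)$, and put $y=\zeta(1-\zeta)$. Let $\nu_B$ be the average over $\zeta$ of the measures
\[
e^{(1-\zeta)\omega(s)}\,N(\zeta B,\zeta J)(ds).
\]
For fixed $\zeta$, Gaussian integration shows that this measure has mass $Q(y)$. Integrating also over $B\sim N(0,I-J)$ gives a measure on pairs $(B,s)$ of mass
\[
\prod_j\{1-y(2-\rho_j)\}^{-1/2}\ge D\{1+1/(4r)\}^{-r/2}\ge e^{-1/8}D .
\]
After normalization, the pairs $(B_j,s_j)$ are independent and centered Gaussian, with
\[
\Var B_j=\frac{(1-\rho_j)(1-y\rho_j^2)}{1-y(2-\rho_j)},\qquad s_j\mid B_j\sim N\left(\frac{(\zeta+y\rho_j)B_j}{1-y\rho_j^2},\frac{\zeta\rho_j}{1-y\rho_j^2}\right).
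\]
Their variances are universally bounded, $\Var B_j\ge1-\rho_j$, and $\Cov(B_j,s_j)\ge0$. Hence $B\cdot(B+Js)+\frac12\tr J^2$ has mean at least $\sum_j(1-\rho_j+\rho_j^2/2)\ge r/2$ and variance $O(r)$. For a universal $c_1$, the set
\[
\mathcal E=\left\{(B,s):|B|^2+|s|^2<c_1r,\quad B\cdot(B+Js)+\tfrac12\tr J^2>r/2-c_1\sqrt r\right\}
\]
therefore carries at least half of the mass, for each $\zeta$.

Put $a=B+Js$ and $s_\zeta=\zeta a+\sqrt\zeta J^{1/2}G$, with $G$ standard normal and independent of $\zeta$. Tilting $N(\zeta B,\zeta J)$ by $e^{s\cdot s'}$ gives $e^{\zeta\omega(s)}$ times the law of $s_\zeta$. Thus
\[
H(B,s):=\int_{\omega(s')\le\omega(s)}e^{s\cdot s'-\omega(s)}\nu_B(ds')=E\left[e^{(1-\zeta)\{\omega(s_\zeta)-\omega(s)\}}1\{\omega(s_\zeta)\le\omega(s)\}\right]\le1 .
\]
Since $1/4\le\zeta\le3/4$,
\[
\frac{\partial}{\partial\zeta}\omega(s_\zeta)\ge a\cdot B+\tfrac12G^TJ^2G-|B^TJ^{1/2}G|-2|a^TJ^{3/2}G|.
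\]
Let $(B,s)\in\mathcal E$ and let $r$ exceed a universal constant. By Chebyshev's inequality the right side is at least $r/4$, except for $G$ in a set of probability $O(1/r)$. For all other $G$, the conditional density of $\omega(s_\zeta)$ is at most $8/\sqrt r$. Hence $H\le32/\sqrt r+O(1/r)$. Together with $H\le1$, this gives $H<c_2/\sqrt r$ on $\mathcal E$ for all $r$, with $c_2$ universal.

Let $h(B,s)$ be $(\sqrt r/c_2)1_{\mathcal E}$ times the density of $\nu_B$ with respect to $N(B,J)$. This function is bounded, so $\alpha h\le1$ for small $\alpha$. Apply Lemma \ref{lem:transfer} with $\varphi=e^{-\omega(S)}1\{U<\alpha h(B,S)\}$. Whenever $\varphi>0$ we have $p_\infty\le\alpha\sqrt r\,H(B,S)/c_2<\alpha$. Finally $P(\varphi>0)\ge\alpha\sqrt r\,e^{-1/8}D/(2c_2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:level}}

\begin{proof}
If $J=0$ then $r=0$, and the last inequality in \eqref{eq:list} reads $\sum_l\pi_l\le\alpha e^{o_p(1)}$. This proves the first claim. Now let $r\ge1$, and put
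\[
v=J^{-1/2}(S-B),\qquad b=J^{1/2}B,\qquad m=J^{1/2}S=b+Jv.
\]
In the limit, $v\sim N(0,I)$ and $b\sim N(0,J-J^2)$ are independent, and $m\sim N(0,J)$. The likelihood ratio $e^{S\cdot S'-\omega(S)}$ equals $\exp(m\cdot v'-|m|^2/2)$, so the resampled $v$ has law $N(m,I)$.

To finish (a), take $\varphi=-U-a\,1(|v|>1)$ in Lemma \ref{lem:transfer}, with $a=\min(\alpha,1-\alpha)$. Let $q=P(|m+v'|>1\mid m)$. The p-value $p_\infty$ is strictly increasing in $-\varphi$, and it equals $\alpha$ when $-\varphi=\alpha+aq$. Hence
\[
P(p_\infty<\alpha)=\alpha+a\{Eq-P(|v|>1)\}>\alpha,
\]
because $m+v'\sim N(0,I+J)$.

For (b), consider Mehler's kernel
\[
\mathcal K(v,v')=\prod_j(1-u_j^2)^{-1/2}\exp\left\{\rho_jv_jv_j'-\tfrac12\rho_ju_j(v_j^2+v_j'^2)\right\}.
\]
Its $j$th factor equals $\sum_{k\ge0}u_j^kh_k(v_j)h_k(v'_j)$, where the $h_k$ are the orthonormal Hermite polynomials. So $\mathcal K-1$ is positive semidefinite, and $E\{\mathcal K(v,v')\mid v\}=1$. With $\chi(v)=\frac12\sum_j\rho_ju_j(v_j^2-1)$, direct substitution gives
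\begin{equation}
\exp(m\cdot v'-|m|^2/2)=\mathcal K(v,v')\exp\{-\Delta+e_1(v)+e_2(v')\},
\label{eq:mehler}
\end{equation}
where $e_1(v)=\chi(v)-(|m|^2-\kappa)/2$ and $e_2(v)=\chi(v)+b\cdot v$. Both have mean zero, and
\[
\Var e_1=\sum_j\left(\tfrac12\rho_j^2u_j^2+\tfrac12\rho_j^2-\rho_j^3u_j\right)\le\kappa,\qquad\Var e_2=\sum_j\left(\tfrac12\rho_j^2u_j^2+\rho_j-\rho_j^2\right)\le\kappa .
\]
The event $\mathcal E=\{|e_1(v)|<t\sqrt\kappa,\ |e_2(v)|<t\sqrt\kappa\}$ therefore has probability at least $1-2/t^2$.

For the lower bound, apply Lemma \ref{lem:transfer} with $\varphi=(1-U)1_{\mathcal E}$. On $\mathcal E$, \eqref{eq:mehler} gives $p_\infty\le Ue^{-\Delta+2t\sqrt\kappa}$, and $U$ is independent of $\mathcal E$.

For the upper bound, define $v$ and $\mathcal E$ in the finite sample using $B_N$. Then $P(\mathcal E)\ge1-2/t^2-o(1)$. Restrict the list in \eqref{eq:list} to $\mathcal E$. By \eqref{eq:mehler}, $\sum_{l\le i}\pi_l\mathcal K(v_i,v_l)\le\alpha e^{\Delta+2t\sqrt\kappa+o_p(1)}$ for every $i$. Consequently
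\[
\Big(\sum_i\pi_i\Big)^2\le\sum_{i,l}\pi_i\pi_l\mathcal K(v_i,v_l)\le2\alpha e^{\Delta+2t\sqrt\kappa+o_p(1)}\sum_i\pi_i ,
\]
which gives the result. This last step is a form of the factor-of-two bounds of \citet{meng1994} and \citet{barber2026}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zdep}}

\begin{proof}
Let $M(s)=E(e^{s\cdot S}\mid\cF)$, which need no longer be approximately Gaussian. List the rejected assignments with $|S|\le R$ as before, but now put $s_i=\hth(\bz_i)$ and $M_i=M(s_i)$. Lemma \ref{lem:expand}(iii) does not involve the match. So $|s_i|\le2R$ for large $N$, and the weights $\nu_i=e^{-o(1)}P(\bz_i\mid\cF)/\alpha$ satisfy $\sum_{l\le i}\nu_le^{s_i\cdot s_l}\le M_i$. We bound the expectation of $W=\sum_i\nu_i$.

Let $A$ be a set of indices on which $M_i\le\mu$, and let $\overline s$ be the $\nu$-weighted mean of its points. By Jensen's inequality and the constraints,
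\[
\nu(A)^2e^{|\overline s|^2}\le\sum_{i,l\in A}\nu_i\nu_le^{s_i\cdot s_l}\le2\mu\,\nu(A).
\]
Thus $\nu(A)\le2\mu e^{-|\overline s|^2}$, and in particular $\nu\{i:M_i<2\}\le4$. Suppose $W>4$. For any unit vector $e$ and any $t\ge0$,
\begin{equation}
\sum_{i:\,M_i\ge2,\ e\cdot s_i>t}\frac{\nu_i}{M_i}\le\int_2^\infty\min(2\mu e^{-t^2},W)\,\frac{d\mu}{\mu^2}\le2e^{-t^2}(t^2+\log W).
\label{eq:half}
\end{equation}
When $M_i\ge2$ we also have
\[
\frac12\le\frac{M_i-1}{M_i}\le\frac1{M_i}E\left\{\int_0^{2R}|S|e^{t|S|}\,1(s_i\cdot S>t|S|)\,dt\;\middle|\;\cF\right\}.
\]
Multiply by $\nu_i$, sum over $i$, and apply \eqref{eq:half}. With $a_k=4|S|\int_0^{2R}t^ke^{t|S|-t^2}dt$, this gives
\[
W\le4+E(a_2+a_0\log W\mid\cF).
\]
Since $a_0\log W\le W/2+a_0\log(1+a_0)$, we conclude that $W\le8+2E\{a_2+a_0\log(1+a_0)\mid\cF\}$. This also holds when $W\le4$.

For fixed $R$, the quantity $a_2+a_0\log(1+a_0)$ is a continuous function of $S$ of order $e^{3R|S|}$ at most. Its expectation therefore converges to its expectation under $S\sim N(0,I)$. Completing the square in $t$ bounds it by a universal multiple of $(1+|S|^3)e^{|S|^2/4}$, whatever the value of $R$. This has Gaussian expectation $O(d^{3/2}2^{d/2})$.
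\end{proof}

\subsection{Proof of Theorem \ref{thm:convex}}

We use the inequality of \citet{ehrhard1983}: for a nondegenerate Gaussian measure $\gamma$ on $\R^m$, convex sets $A,A'$ and $t\in[0,1]$,
\[
\Phi^{-1}[\gamma\{tA+(1-t)A'\}]\ge t\,\Phi^{-1}\{\gamma(A)\}+(1-t)\,\Phi^{-1}\{\gamma(A')\}.
\]
It has the following consequence, in which no symmetry is required.

\begin{lemma}
\label{lem:ehrhard}
Let $G$ and $G'$ be centered Gaussian elements of a separable Hilbert space with $\Var G'\preceq\Var G$. If $\mathcal C$ is closed and convex and $P(G\in\mathcal C)>1/2$, then $P(G'\in\mathcal C)\ge P(G\in\mathcal C)$.
\end{lemma}

\begin{proof}
The set $\mathcal C$ is a countable intersection of closed half-spaces. By taking limits, it suffices to treat an orthant $\{v\le c\}$ in $\R^m$. Write $G=G'+A$, with $A$ centered Gaussian and independent of $G'$. Suppose first that $G'$ is nondegenerate. Ehrhard's inequality shows that the finite function $\psi(a)=\Phi^{-1}\{P(G'+a\in\mathcal C)\}$ is concave. For a supergradient $w$ at zero,
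\[
\tfrac12<P(G\in\mathcal C)=E\Phi\{\psi(A)\}\le E\Phi\{\psi(0)+w\cdot A\}=\Phi\left(\frac{\psi(0)}{\sqrt{1+\Var(w\cdot A)}}\right).
\]
So $\psi(0)>0$, and the right side is at most $\Phi\{\psi(0)\}=P(G'\in\mathcal C)$. In the degenerate case, add independent $N(0,\epsilon I)$ noise to $G'$ and $G$ and increase each coordinate of $c$ by $\epsilon'$. Then let $\epsilon\to0$ and $\epsilon'\to0$, in that order.
\end{proof}

\begin{proof}[Proof of validity]
By Lemma \ref{lem:expand}, passing from $F_\beta$ to $F_{\hb}$ changes all within-set probabilities and variances by a uniform factor $1+o_p(1)$. The covariance limit and the Lindeberg condition in (C1) are thus preserved. So the law of $\widehat V$ under $F_{\hb}$ converges weakly to $N(0,\Sigma)$ in probability. Here the Lindeberg--Feller theorem gives the finite-dimensional limits, and convergence in trace norm gives tightness.

We turn to the observed value, and write $\overline\Gamma=\overline\Gamma_N$. By (C2), $\Gamma_N-\overline\Gamma\to0$ in Hilbert--Schmidt norm. For a fixed orthogonal projection $\Pi$,
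\[
\langle\Pi\Gamma_N,\Pi\overline\Gamma\rangle_{\mathrm{HS}}=E(\langle\Pi V,\Pi\overline\Gamma S\rangle\mid\cF)\le E(|\Pi V|^2\mid\cF)^{1/2}\,E(|\Pi\overline\Gamma S|^2\mid\cF)^{1/2}.
\]
By Markov's inequality, the last factor is at most $2\|\Pi\overline\Gamma\|_{\mathrm{HS}}$ with probability at least $3/4$. Since $\overline\Gamma$ is nonrandom, it follows that
\[
(E|\Pi\overline\Gamma S|^2)^{1/2}=\|\Pi\overline\Gamma\|_{\mathrm{HS}}\le2(\tr\Pi\Sigma\Pi)^{1/2}+o(1).
\]
Taking $\Pi$ to be the identity, and then the projections onto the tails of a basis, shows that $\overline\Gamma$ is bounded and $\overline\Gamma S$ is tight. By Lemma \ref{lem:expand}(ii) and (iii), the mean of $V$ under $F_{\hb}$ is $\Gamma_NS+O_p(\delta)$. As $|S|=O_p(\sqrt d)$, (C2) gives
\[
\widehat V(\bZ)=V-\overline\Gamma S+o_p(1),
\]
which is a tight sequence.

Fix a vector $a$, and let $V_a=\langle a,V\rangle$, $S_a=\langle a,\overline\Gamma S\rangle$ and $\sigma^2=\langle a,\Sigma a\rangle$. Pass to a subsequence along which $\Var S_a\to\tau^2$. Then $\Cov(V_a,S_a\mid\cF)\to\tau^2$ in probability, and $\Var(S_a\mid\cF)=O_p(1)$. The summands of $S_a$ are $O(\sqrt\delta)$. Apply the conditional central limit theorem to $V_a-S_a$ and to $S_a$, and compare the conditional variances. This gives
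\[
E\big(e^{\mathrm it(V_a-S_a)}\mid\cF\big)=e^{-t^2(\sigma^2-2\tau^2)/2}\,E\big(e^{-\mathrm itS_a}\mid\cF\big)+o_p(1).
\]
Unconditionally $S_a$ tends in law to $N(0,\tau^2)$. Taking expectations shows that $V_a-S_a$ tends to $N(0,\sigma^2-\tau^2)$. Every weak limit $G'$ of $\widehat V(\bZ)$ is therefore centered Gaussian with $\Var G'\preceq\Sigma$.

Let $c=\inf\{t:P(g(G)\le t)\ge1-\alpha\}$. For any $t<c$ we have $F_{\hb}(T>t)>\alpha$ with probability tending to one, and then rejection requires $T(\bZ)>t$. Along a subsequence with limit $G'$, the limiting Type I error is thus at most $P\{g(G')\ge c\}$. As there is no atom at $c$, we have $P\{g(G)\le t\}\uparrow1-\alpha>1/2$ as $t\uparrow c$. Lemma \ref{lem:ehrhard}, applied to the sets $\{g\le t\}$, gives $P\{g(G')<c\}\ge1-\alpha$.
\end{proof}

\begin{proof}[Proof of sharpness]
Let $\ell(t)=1/(1+e^{-t})$ and $\beta=(1,\ldots,1)$. For each $j\le d$, take $m$ pairs with covariate difference $e_j$ and outcome difference $-2\ell'(2)$, and $m$ pairs with covariate difference $2e_j$ and outcome difference $\ell'(1)$. Then $K=2md$, and $\delta^2$ is a constant multiple of $d/m$. Let $m,d\to\infty$ with $\delta\to\delta_0$.

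The difference in means is an increasing affine function of $T=\sum_kZ_{k1}(Y_{k1}-Y_{k2})$. Under $F_b$ this has mean $m\sum_j\mu(b_j)$, where $\mu(t)=\ell'(1)\ell(2t)-2\ell'(2)\ell(t)$. We have
\[
\mu'(1)=0,\qquad\mu''(1)=\ell'(1)\ell'(2)\{2\tanh(1/2)-4\tanh1\}<0.
\]
Each $\hb_j$ is a smooth function of an average of $m$ independent bounded variables. Hoeffding's inequality and a union bound give $\max_j|\hb_j-1|=o_p(1)$. Hence, uniformly in $j$,
\[
m(\hb_j-1)^2=\{1+o_p(1)\}\,S_j^2/\{\ell'(1)+4\ell'(2)\}.
\]
Also $d^{-1}\sum_jS_j^2\to1$ in probability. So the fitted mean of $T$ falls below its true mean by $\{c_3+o_p(1)\}d$, for a constant $c_3>0$. Under both $F_\beta$ and $F_{\hb}$, the statistic is asymptotically normal with standard deviation $\{c_4+o_p(1)\}\sqrt{md}$, where $c_4>0$. The Type I error therefore tends to $\Phi\{\Phi^{-1}(\alpha)+c_5\delta_0\}$ for a constant $c_5>0$.
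\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

We separate the sets with the largest scores from the others, as in the critical index argument of \citet{servedio2007}. We also use the Kolmogorov--Rogozin inequality \citep{rogozin1961}. It states that if each of $L$ independent variables puts mass at most $1-c_0$ on every interval of length $w$, then their sum puts mass at most $C/\sqrt{c_0L}$ on every such interval, where $C$ is universal.

\begin{proof}
Order the sets so that the ranges $w_k=\max_if_{ki}-\min_if_{ki}$ are nonincreasing. Choose $L\to\infty$ with $L\sqrt\delta\to0$. Since $1\le\sum_kE|\xi_k|^2\le4K\delta$, we have $L<K$ eventually. Write $T-ET=H+W$, where $H$ is the centered contribution of the first $L$ sets and $W$ is that of the others. Let $\tau^2=\Var W$, and let $H'$ be an independent copy of $H$. By Lemma \ref{lem:expand}, the laws of the first $L$ sets under $F_{\hb}$ and $F_\beta$ differ by $O_p(L\sqrt\delta)=o_p(1)$ in total variation. If $\tau>0$, put $\gamma=\Cov(W/\tau,S)$, so that $|\gamma|\le1$. Under $F_{\hb}$, the variable $W/\tau$ has mean $\gamma\cdot S+o_p(1)=O_p(1)$ and variance $1+o_p(1)$. By passing to subsequences, it suffices to consider three cases.

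If $\tau=0$, then $\hp=P(H'\ge H\mid H)+o_p(1)$, and the first term is a valid p-value.

If $0<\tau\le L^{1/4}w_L$, the observed and resampled values of $W$ are both $o_p(L^{3/8}w_L)$. So $\hp\ge P(H'\ge H+L^{3/8}w_L\mid H)-o_p(1)$. Apply the Kolmogorov--Rogozin inequality with $w=w_L/2$ and $c_0$ a lower bound on the $p_{ki}(\beta)$. It shows that $H'$ puts mass $O(L^{-1/8})$ on any interval of length $L^{3/8}w_L$. Hence $\hp\ge P(H'\ge H\mid H)-o_p(1)$ again.

If $\tau>L^{1/4}w_L$, the Berry--Esseen theorem applies to $W$ under $F_{\hb}$. Let $S_W=\sum_{k>L}\xi_k$, so that $|S-S_W|\le2L\sqrt\delta\to0$, and put $R_N=W/\tau-\gamma\cdot S_W$. With $G$ an independent standard normal variable,
\[
\hp=P(H'+\tau G\ge H+\tau R_N\mid H,R_N)+o_p(1).
\]
The variable $R_N$ is independent of $H$, has variance at most one, and has uniformly small summands. Along a subsequence we may couple it to $R\sim N(0,\sigma^2)$, with $\sigma\le1$ and $R$ independent of $H$, so that $R_N-R=o_p(1)$. The probability above is $1$-Lipschitz in $R_N$, so we may replace $R_N$ by $R$. Write $G=R'+G_0$, where $R'\sim N(0,\sigma^2)$ and $G_0\sim N(0,1-\sigma^2)$ are independent. As $P(G_0\ge0)\ge1/2$,
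\[
\hp\ge\tfrac12P(H'+\tau R'\ge H+\tau R\mid H,R)-o_p(1).
\]
The probability on the right is a valid p-value, since it compares two independent variables with the same law. This proves the bound $2\alpha$.

For sharpness, fix $0<q<2\alpha$. Take $K$ pairs with covariate difference one and $p_{k1}(\beta)=q$. Let the outcome difference be $K$ in the first pair and one in the others. The difference in means is equivalent to $KZ_{11}+\sum_{k\ge2}Z_{k1}$, and the fitted probability is $\widehat q=K^{-1}\sum_kZ_{k1}$. On the event $Z_{11}=1$, which has probability $q$,
\[
\hp=\widehat q\;P\{\mathrm{Binomial}(K-1,\widehat q)\ge K\widehat q-1\mid\widehat q\}\longrightarrow q/2<\alpha
\]
in probability. The limiting Type I error is therefore at least $q$, and $q$ may be arbitrarily close to $2\alpha$.
\end{proof}

\end{document}
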